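\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cgr}{cgr}
\DeclareMathOperator{\bis}{b}
\DeclareMathOperator{\spn}{span}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\High}{\mathcal{H}}
\newcommand{\Ubar}{\overline{\mathcal{U}}}
\newcommand{\Fbar}{\overline{\mathcal{F}}}
\newcommand{\Tconv}{\mathcal{T}_{\conv}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}[1]{\stackrel{#1}{\to}}
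\newcommand{\Tr}[1]{\stackrel{#1}{\mapsto}}
\newcommand{\qedd}{\hfill\ensuremath{\diamond}}

\title{Distribution Bisimilarity via Kernels of Affine Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probabilistic automaton (PA) induces a transition system on probability distributions, its belief-state transformer. Bonchi, Silva, and Sokolova showed that bisimilarity in this system is the behavioural equivalence of a coalgebra on convex algebras. They also showed that, for finite PA, it always has a finite witness up-to congruence.

We give short and self-contained proofs of both results. The first follows, together with soundness of up-to congruence, from one observation: a step of the bisimulation game turns the kernel of an affine map into the kernel of another affine map. The second relied on a theorem of Sokolova and Woracek on congruences of convex algebras, which we derive by counting dimensions. For a PA with $n$ states, the count gives witnesses with at most $(n-1)(2^n-1)+1$ pairs.
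\end{abstract}

\section{Introduction}\label{sec:intro}

Probabilistic automata (PA)~\cite{SL94} model systems that make both nondeterministic and random choices. An observer of such a system may know only a probability distribution over its states. Letting these distributions evolve yields a labelled transition system (LTS), the belief-state transformer, and bisimilarity in that LTS is called distribution bisimilarity. Several variants have been studied, see e.g.~\cite{DGHM08,Hen12,HKK14}.

Bonchi, Silva, and Sokolova~\cite{BSS21} explained this semantics coalgebraically. They turn a PA into a coalgebra on a free convex algebra, and then forget the algebraic structure. Their main theorem~\cite[Theorem~6.7]{BSS21} identifies distribution bisimilarity with behavioural equivalence in the result. What makes the theorem useful is that the same equivalence is obtained \emph{before} forgetting~\cite[Proposition~6.6]{BSS21}, that it can be established up-to congruence, and that on finite PA a finite relation suffices for this~\cite[Corollary~7.7]{BSS21}. We prove all of these statements, in their original generality.

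Recognising the belief-state transformer is a matter of unfolding definitions, in~\cite{BSS21} as well as here. The remaining work in~\cite{BSS21} consists of four separate arguments. A coinductive proof shows that bisimilarity is a congruence. A factorisation argument and a commuting cube move kernel bisimulations from sets to algebras. Up-to congruence is assembled from simpler compatible techniques, following~\cite{PS11}. Finally, finiteness is imported from the classification of congruences of convex algebras by Sokolova and Woracek~\cite{SW15}. Goy and Petri\c{s}an~\cite{GP20a,GP20b} later recovered the determinisation and the up-to techniques from a weak distributive law. Their account explains why the construction is canonical, and it needs the theory of weak liftings to do so.

We replace the first three arguments by the identity
\[
\bis(\ker q)=\ker(\High q\circ c).
\]
Here $c$ is the coalgebra, $\High$ its type, $q$ an affine map, and $\bis$ one step of the bisimulation game. The right-hand side is the kernel of an affine map, so it is a congruence with nothing to check. All the equivalences then follow from one cycle of four implications. For the fourth argument, we show in a few lines that a congruence on a simplex is determined by one linear subspace per face. A chain of congruences therefore has bounded length, which implies the finite generation theorem of~\cite{SW15}. The proofs use only linear algebra and the basic facts on quotients and free algebras recalled in Section~\ref{sec:CA}.

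The ingredients have precedents. Describing bisimulations through kernels of quotient maps goes back to Aczel and Mendler~\cite{AM89}, see also~\cite{Rut00}, and it has been used for up-to techniques in~\cite{RBBPRS17}. Treating the empty set as one more convex set is also natural in the setting of~\cite{GP20a}. Faces and linear subspaces already appear in~\cite{SW15}, and Hermanns, Kr\v{c}\'al, and K\v{r}et\'insk\'y~\cite{HKK14} describe their variant of bisimilarity by a single system of linear equations. The exchange step in Lemma~\ref{lem:faces} is adapted from the theory of separative commutative semigroups~\cite{HZ56}. Our contribution is the short route through these ideas. We have not seen the explicit bound stated elsewhere, though it may also be derivable from~\cite{SW15}.

Sections~\ref{sec:PA} and~\ref{sec:CA} fix the definitions. We prove the main theorem in Section~\ref{sec:main} and the existence of finite witnesses in Section~\ref{sec:finite}.

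\section{Probabilistic Automata}\label{sec:PA}

We write $\Dis S$ for the set of finitely supported probability distributions on a set $S$, $\supp\xi$ for the support of $\xi$, and $\delta_s$ for the Dirac distribution at $s$.

\begin{defi}\label{def:PA}
A \emph{PA} $M=(S,L,\to)$ consists of states $S$, labels $L$, and transitions ${\to}\subseteq S\times L\times\Dis S$. We write $s\tr{a}_c\xi$ if $\xi$ lies in the convex hull $\conv\{\mu\mid s\tr{a}\mu\}$. The \emph{belief-state transformer} $M_{bs}$ is the LTS on $\Dis S$ in which $\xi\Tr{a}\zeta$ if and only if there are finite convex combinations
\[
\xi=\sum_i p_i\delta_{s_i},\qquad \zeta=\sum_i p_i\xi_i,\qquad\text{with } p_i>0 \text{ and } s_i\tr{a}_c\xi_i \text{ for all } i.
\]
The states $s_i$ need not be distinct. \qedd
\end{defi}

Given an LTS and a relation $R$ on its states, let $\bis(R)$ be the set of pairs $(x,y)$ such that, for every label $a$,
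\begin{itemize}
\item each $x\Tr{a}x'$ is matched by some $y\Tr{a}y'$ with $(x',y')\in R$, and
\item each $y\Tr{a}y'$ is matched by some $x\Tr{a}x'$ with $(x',y')\in R$.
\end{itemize}
The map $\bis$ is monotone. A \emph{bisimulation} is a relation $R\subseteq\bis(R)$. \emph{Bisimilarity} $\sim$ is the union of all bisimulations, and by monotonicity it is a bisimulation too.

\begin{defi}
\emph{Distribution bisimilarity} $\sim_d$ is bisimilarity in $M_{bs}$. \qedd
\end{defi}

Requiring bisimulations to be equivalences, as in~\cite{BSS21}, gives the same relation, because bisimilarity is an equivalence.

\begin{exa}\label{ex:two}
Let $S=\{s,t\}$, with $s\tr{a}\delta_s$ as the only transition. In $M_{bs}$, the distribution $\delta_s$ loops and every other distribution is stuck. So $\sim_d$ has two classes, $\{\delta_s\}$ and its complement.
\end{exa}

\section{Convex Algebras and Coalgebras}\label{sec:CA}

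A \emph{convex algebra} is a set $A$ with an operation $\sum_i p_ix_i$ for every finite probability vector $(p_i)$, satisfying the projection and barycentre laws
\[
\sum_i p_ix_i=x_j \ \text{ if } p_j=1,
\qquad
\sum_i p_i\Big(\sum_j q_{ij}x_j\Big)=\sum_j\Big(\sum_i p_iq_{ij}\Big)x_j .
\]
Thus a nested combination depends only on the total weight that it gives to each element. Homomorphisms are called \emph{affine maps}, and subsets closed under the operations are called \emph{convex}. The algebra $\Dis S$ is free: a function $f\colon S\to A$ has the unique affine extension $f^\sharp(\xi)=\sum_{s\in\supp\xi}\xi(s)f(s)$.

A \emph{congruence} is an equivalence closed under componentwise convex combinations, and $\cgr(R)$ is the least congruence containing $R$. As for any kind of algebra, the kernel $\ker g=\{(x,y)\mid g(x)=g(y)\}$ of an affine map is a congruence, and each congruence $\theta$ is the kernel of its affine quotient map $q\colon A\to A/\theta$. The \emph{homomorphism theorem} says that an affine map $g$ with $\theta\subseteq\ker g$ factors as $g=d\circ q$ with $d$ affine.

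\subsection{Convex Subsets}

Let $\K A$ be the set of all convex subsets of $A$, including $\emptyset$. We combine them by
\begin{equation}\label{eq:mink}
\sum_i p_iC_i=\Big\{\sum_{i:\,p_i>0}p_ix_i \;\Big|\; x_i\in C_i \text{ whenever } p_i>0\Big\}.
\end{equation}

\begin{lem}\label{lem:K}
$\K A$ is a convex algebra. If $h\colon A\to B$ is affine, then the direct image $C\mapsto h[C]$ is an affine map $\K A\to\K B$.
\end{lem}

\begin{proof}
The set~\eqref{eq:mink} is convex, because a convex combination of its elements can be computed separately in each $C_i$. The projection law is clear. For the barycentre law, put $r_j=\sum_i p_iq_{ij}$ and omit all terms of weight zero. An element of $\sum_i p_i(\sum_j q_{ij}C_j)$ has the form $\sum_{i,j}p_iq_{ij}x_{ij}$ with $x_{ij}\in C_j$. It equals $\sum_j r_jx_j$, where $x_j=\sum_i(p_iq_{ij}/r_j)x_{ij}\in C_j$. For the opposite inclusion take $x_{ij}=x_j$. The claim about $h$ follows from $h(\sum_i p_ix_i)=\sum_i p_ih(x_i)$.
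\end{proof}

With pointwise operations, $\High A=(\K A)^L$ is therefore a functor on convex algebras, acting on maps by direct image. It is the functor $(\Pow_c+1)^L$ of~\cite{BSS21}, with the termination symbol $*$ written as $\emptyset$. Indeed, in~\eqref{eq:mink} the empty set absorbs every combination in which it has positive weight, which is the defining property of $*$.

\subsection{The Coalgebras of a PA}

A \emph{coalgebra} for a functor $F$ is an arrow $c\colon X\to FX$. A \emph{homomorphism} to $d\colon Y\to FY$ is an arrow $h\colon X\to Y$ with $Fh\circ c=d\circ h$. Two states are \emph{behaviourally equivalent}, $x\approx y$, if some homomorphism maps them to the same element. For $\High$-coalgebras, the maps $c$, $d$, and $h$ must all be affine. For $\Pow^L$-coalgebras, where $\Pow$ is the powerset functor on sets, they are arbitrary functions. A $\Pow^L$-coalgebra is just an LTS, with $x\Tr{a}y$ meaning $y\in c(x)(a)$.

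Write $(S,c_M)$ for the PA $M$, where $c_M(s)(a)=\{\mu\mid s\tr{a}\mu\}$. The construction of~\cite{BSS21} has three steps.
\begin{itemize}
\item $\Tconv$ takes convex hulls. It yields $\bar c\colon S\to\High\Dis S$ with $\bar c(s)(a)=\{\xi\mid s\tr{a}_c\xi\}$.
\item $\Fbar$ takes the affine extension. It yields the $\High$-coalgebra $\bar c^{\,\sharp}\colon\Dis S\to\High\Dis S$.
\item $\Ubar$ forgets convexity. It regards an $\High$-coalgebra $(A,c)$ as an LTS, by reading each convex set $c(x)(a)$ as a plain set of successors.
\end{itemize}

\section{From Bisimilarity to Behavioural Equivalence}\label{sec:main}

We first consider an arbitrary $\High$-coalgebra $(A,c)$. The map $\bis$ and the relation $\sim$ refer to the LTS $\Ubar(A,c)$. A \emph{bisimulation up-to congruence} is a relation $R$ with $R\subseteq\bis(\cgr(R))$.

For any function $h$ with domain $A$, define $c_h(x)(a)=h[c(x)(a)]$. Then
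\begin{equation}\label{eq:ker}
\bis(\ker h)=\ker c_h ,
\end{equation}
since the two clauses defining $\bis(\ker h)$ are the two inclusions between $h[c(x)(a)]$ and $h[c(y)(a)]$.

\begin{prop}\label{prop:cycle}
If $\theta$ is a congruence on $A$, then so is $\bis(\theta)$. Bisimilarity is a congruence, and for $x,y\in A$ the following are equivalent:
\begin{enumerate}
\item[(1)] $x\sim y$;
\item[(2)] $(x,y)$ belongs to a bisimulation up-to congruence;
\item[(3)] $x\approx y$ in $(A,c)$;
\item[(4)] $x\approx y$ in $\Ubar(A,c)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $q$ be the quotient map of a congruence $\theta$. By~\eqref{eq:ker}, $\bis(\theta)$ is the kernel of the affine map $c_q=\High q\circ c$, so it is a congruence.

(1)$\Rightarrow$(2). We have ${\sim}\subseteq\bis(\sim)\subseteq\bis(\cgr(\sim))$.

(2)$\Rightarrow$(3). Let $(x,y)\in R\subseteq\bis(\theta)$ with $\theta=\cgr(R)$. The congruence $\bis(\theta)$ contains $R$, so
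\begin{equation}\label{eq:post}
\theta\subseteq\bis(\theta)=\ker(\High q\circ c).
\end{equation}
The homomorphism theorem gives an affine $d$ with $\High q\circ c=d\circ q$. Hence $q$ is a homomorphism of $\High$-coalgebras, and $q(x)=q(y)$.

(3)$\Rightarrow$(4). Both $\High$ and $\Pow^L$ act by direct image, so a homomorphism of $\High$-coalgebras is a homomorphism of the underlying LTSs.

(4)$\Rightarrow$(1). Let $h$ be a homomorphism to an LTS $d$, with $h(x)=h(y)$. Then $c_h=d\circ h$, so $\ker h\subseteq\ker c_h=\bis(\ker h)$. Thus $\ker h$ is a bisimulation containing $(x,y)$.

Finally, for $R={\sim}$, the inclusion~\eqref{eq:post} says that $\cgr(\sim)$ is a bisimulation. Hence $\cgr(\sim)={\sim}$.
\end{proof}

The main theorem is the case $A=\Dis S$. No restriction is placed on the states, the labels, or the branching of the PA.

\begin{thm}\label{thm:main}
Let $(S,c_M)$ be a PA. Then $\sim_d$ is a congruence, and for all $\xi,\zeta\in\Dis S$,
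\begin{align*}
\xi\sim_d\zeta
&\iff \xi\approx\zeta \text{ in } \Ubar\circ\Fbar\circ\Tconv(S,c_M)\\
&\iff \xi\approx\zeta \text{ in } \Fbar\circ\Tconv(S,c_M)\\
&\iff (\xi,\zeta) \text{ belongs to a bisimulation up-to congruence on } M_{bs}.
\end{align*}
\end{thm}

\begin{proof}
The map $\bar c^{\,\sharp}$ is affine and extends $\bar c$. So for every way of writing $\xi=\sum_i p_i\delta_{s_i}$ with all $p_i>0$,
\[
\bar c^{\,\sharp}(\xi)(a)=\sum_i p_i\,\bar c(s_i)(a)=\Big\{\sum_i p_i\xi_i \;\Big|\; s_i\tr{a}_c\xi_i \text{ for all } i\Big\}.
\]
By Definition~\ref{def:PA}, this says that $\Ubar(\Dis S,\bar c^{\,\sharp})=M_{bs}$. Now apply Proposition~\ref{prop:cycle}.
\end{proof}

\begin{rem}
Bisimulation up-to convex hull is sound as well, because $\conv(R)\subseteq\cgr(R)$. Moreover, $\bis(\cgr(R))$ is a congruence containing $\bis(R)$, so $\cgr(\bis(R))\subseteq\bis(\cgr(R))$. This is compatibility of $\cgr$~\cite[Proposition~7.3]{BSS21}.
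\end{rem}

\section{Finite Bisimulations Up-To Congruence}\label{sec:finite}

From now on $S$ has $n\geq1$ elements, and we view $\Dis S$ as a simplex in $\R^S$. For a congruence $\theta$ on $\Dis S$ and a nonempty set $F\subseteq S$, put
\[
W_\theta(F)=\spn\{\,y-x \mid (x,y)\in\theta,\ \supp x\subseteq F\,\}.
\]
These subspaces determine $\theta$.

\begin{lem}\label{lem:faces}
For $x,y\in\Dis S$, we have $(x,y)\in\theta$ if and only if $y-x\in W_\theta(\supp x)\cap W_\theta(\supp y)$.
\end{lem}

\begin{proof}
Necessity follows from the definition and the symmetry of $\theta$. For sufficiency it is enough to show that
\[
y-x\in W_\theta(\supp x)\quad\text{implies}\quad \big(x,\tfrac12x+\tfrac12y\big)\in\theta,
\]
since exchanging $x$ and $y$ then relates $y$ to the same midpoint.

To avoid normalising, extend $\theta$ to nonnegative vectors: write $u\equiv v$ if $(u,v)$ is a nonnegative multiple of a pair in $\theta$. This is an equivalence that agrees with $\theta$ on $\Dis S$. It is preserved by nonnegative scaling and, since $\theta$ is convex, by addition.

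Write $y-x$ as a linear combination of the vectors spanning $W_\theta(\supp x)$, and collect the terms by the sign of their coefficients. This gives $y-x=(v-u)-(v'-u')$, where $u\equiv v$, $u'\equiv v'$, and $w=u+u'$ is supported within $\supp x$. Therefore
\[
y+w\;\equiv\; y+u+v'\;=\;x+v+u'\;\equiv\; x+w .
\]
Choose an integer $N\geq1$ with $w\leq Nx$ coordinatewise. Adding $Nx-w$ to both sides gives $Nx+y\equiv Nx+x$. So, in the presence of $N$ copies of $x$, any further copy of $x$ can be exchanged for $y$. Doing this $N$ times gives $Nx+Nx\equiv Nx+Ny$. Now divide by $2N$.
\end{proof}

\begin{exa}
Both subspaces are needed. For $\theta={\sim_d}$ in Example~\ref{ex:two}, the vector $\delta_t-\delta_s$ spans $W_\theta(\{t\})$, whereas $W_\theta(\{s\})=0$. Accordingly, $\delta_s\not\sim_d\delta_t$.
\end{exa}

We can now prove the finite generation theorem of Sokolova and Woracek~\cite{SW15}, with an explicit bound. Let $\ell_n=(n-1)(2^n-1)$.

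\begin{thm}\label{thm:height}
In a convex algebra generated by $n$ elements, every chain of congruences $\theta_0\subsetneq\dots\subsetneq\theta_m$ has $m\leq\ell_n$. Every congruence is generated by at most $\ell_n$ pairs.
\end{thm}

\begin{proof}
The algebra is a quotient of $\Dis S$, and taking preimages preserves strict inclusions of congruences. So it suffices to bound chains in $\Dis S$. Put
\[
r(\theta)=\sum_{\emptyset\neq F\subseteq S}\dim W_\theta(F).
\]
Each $W_\theta(F)$ consists of vectors with coordinate sum zero, so $0\leq r(\theta)\leq\ell_n$. If $\theta\subsetneq\theta'$, then $W_\theta(F)\subseteq W_{\theta'}(F)$ for all $F$, and by Lemma~\ref{lem:faces} one of these inclusions is strict. Hence $r(\theta)<r(\theta')$, which gives $m\leq\ell_n$.

To generate a congruence $\theta$, start from $R=\emptyset$ and keep adding a pair from $\theta\setminus\cgr(R)$. Each step strictly enlarges $\cgr(R)$, so there are at most $\ell_n$ steps.
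\end{proof}

\begin{cor}\label{cor:finite}
In a PA with $n$ states, every pair $\xi\sim_d\zeta$ belongs to a bisimulation up-to congruence with at most $\ell_n+1$ pairs.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, $\sim_d$ is a congruence. Let $R$ consist of $(\xi,\zeta)$ and at most $\ell_n$ pairs generating $\sim_d$. Then $R\subseteq{\sim_d}\subseteq\bis(\sim_d)=\bis(\cgr(R))$.
\end{proof}

\begin{rem}
The bound on chains also limits the length of the bisimulation game. The relations $\theta_k=\bis^k(\Dis S\times\Dis S)$ form a descending sequence and all contain $\sim_d$. They are congruences by Proposition~\ref{prop:cycle}. So $\theta_k=\bis(\theta_k)$ for some $k\leq\ell_n$, and hence ${\sim_d}=\theta_{\ell_n}$.
\end{rem}

\section{Conclusions and Future Work}\label{sec:conc}

The coalgebraic characterisation of distribution bisimilarity, its congruence property, and the soundness of up-to congruence all follow from the identity~\eqref{eq:ker} and the homomorphism theorem. Finite witnesses exist because a congruence on a simplex is determined by finitely many subspaces. We have not revisited the results of~\cite{BSS21,GP20b} on liftings for arbitrary monads, which the theorems about PA turn out not to need.

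Our bound $\ell_n$ counts every face of the simplex and uses nothing about the PA. It would be interesting to know whether distribution bisimilarity always has witnesses of size polynomial in the size of the automaton.

\end{document}
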